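\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Counting chains via a single trace]{Counting chains in the noncrossing partition lattice via a single trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, case-free proof that the noncrossing partition lattice of an irreducible real reflection group $W$ has $h^nn!/|W|$ maximal chains. The proof computes the trace of one explicit matrix in two ways. It needs no induction, no parabolic subgroups and no characters. The same computation gives the Chapuy--Stump formula, which counts reflection factorizations of a Coxeter element of every length.
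\end{abstract}

\maketitle

\section{Introduction}

Every real reflection group $W$ has a lattice of noncrossing partitions $NC(W)$, the interval below a Coxeter element $c$ in the absolute order. The maximal chains of this lattice are the shortest ways to write $c$ as a product of reflections. Their number $MC(W)$ appears in singularity theory \cite{Loo} and in the study of braid groups \cite{Bes}, and it is given by a product formula. To state it, write $\{h_i(W)\}_{i=1}^n$ for the multiset that contains the Coxeter number of each irreducible component of $W$ as many times as the rank of that component.

\begin{theorem}[{The chain number formula, \cite[Thm.~4.2]{CD}}]\label{Thm: main}
For a possibly reducible real reflection group $W$ of rank $n$,
\[
MC(W)=\frac{n!}{|W|}\cdot\prod_{i=1}^n h_i(W).
\]
In particular, $MC(W)=h^nn!/|W|$ when $W$ is irreducible with Coxeter number $h$.
\end{theorem}

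These numbers were first computed type by type. Deligne \cite{Del}, with Tits and Zagier, used a recursion that was later found again by Reading \cite{Rea}, and Chapoton \cite{Cha} read the formula off the Zeta polynomial of $NC(W)$. The first case-free proofs, by Michel \cite{Mic} for Weyl groups and by Douvropoulos \cite{Dou} for all real groups, rest on character theory. Chapuy and Douvropoulos \cite{CD} then gave an elementary one, in which the Deligne--Reading recursion is solved by means of the $W$-Laplacian. The theorem also follows from the finer enumerations in \cite{GLTW,DJV}. Here we give a direct proof, with neither a recursion nor characters.

\subsection*{A case-free proof by a single trace}

Let $W$ be irreducible. For each simple generator $s$, take the permutation matrix of $s$ on the group algebra $\mathbb{R}W$, and put a real number $y$ on the diagonal at each $w$ that is shortened by $s$. Let $T_c$ be the product of these $n$ matrices in a bipartite order.

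On the one hand, $T_c$ has just one nonzero diagonal entry, and it equals $y^n$. On the other hand, if $y=e^{hx/2}-e^{-hx/2}$ and $R$ is the sum of all reflections, then $T_c$ has the same trace as $c\,e^{xR}$. This gives the following formula, whose lowest term is Thm.~\ref{Thm: main}.

\begin{theorem}[{The Chapuy--Stump formula for real groups, \cite{CS}}]\label{Thm: CS}
Let $W$ be an irreducible real reflection group of rank $n$ with Coxeter number $h$, and let $F_k(c)$ be the number of ways to write a Coxeter element $c$ as an ordered product of $k$ reflections. Then
\[
\sum_{k\geq 0}F_k(c)\,\frac{x^k}{k!}=\frac{1}{|W|}\big(e^{hx/2}-e^{-hx/2}\big)^n.
\]
\end{theorem}

Sec.~\ref{Sec: prelim} collects the textbook facts that we use. A reader who knows them can go straight to the matrices in Sec.~\ref{Sec: matrices} and the proof in Sec.~\ref{Sec: proof}.

\subsection*{Sources of the argument}

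The matrices above form the regular representation of the Iwahori--Hecke algebra, and $T_c^h$ is its full twist. The few properties we need are classical, and we prove them all. Finding the eigenvalues of the full twist by taking determinants is an idea of Springer (see \cite[Thm.~9.2.2]{GP}), which Brou\'e and Michel \cite{BM} applied to the character values of its roots. Dividing by a root of the full twist is in the spirit of Drinfeld's unitarization trick \cite{Dri}.

The closest earlier proof is that of Douvropoulos \cite{Dou}. He uses the Brou\'e--Michel calculation and a Galois action on characters to cancel terms in the Frobenius formula, and then identifies what is left by a degree count. The evaluation $\tr(T_c)=y^n$ is, up to normalization, the easy case $p=1$ of a formula for the powers $T_c^p$ due to Galashin, Lam, Trinh and Williams \cite{GLTW}. Expansions of the full twist around the group algebra are also used to study $NC(W)$ by Defant and Williams \cite{DW}.

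What we believe to be new is the observation that this one trace already \emph{is} the generating function of Thm.~\ref{Thm: CS}, together with the proof of that fact by continuity (Lemma~\ref{Lem: constant}).

\section{Reflection groups and the noncrossing partition lattice}\label{Sec: prelim}

Let $W$ be a finite group generated by reflections of $\mathbb{R}^n$, of rank $n$. We write $\cR$ for its set of reflections and $N=|\cR|$. We fix an open fundamental chamber $\cC$, with simple generators $S$ and length function $\ell$.

\subsection{Chambers and reduced words}

We write $u<v$ as shorthand for $\ell(u)<\ell(v)$. The following facts are standard \cite[Ch.~1]{Hum}.
\begin{enumerate}
\item[(a)] Exactly $\ell(u^{-1}v)$ reflecting hyperplanes separate $u\cC$ from $v\cC$. For $s\in S$, the one that separates $w\cC$ from $ws\cC$ is that of $wsw^{-1}$. We have $sw<w$ if and only if the hyperplane of $s$ separates $\cC$ from $w\cC$.
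\item[(b)] The longest element $w_0$, defined by $w_0\cC=-\cC$, is an involution of length $N$ with $w_0Sw_0=S$. It is the only element $w$ with $sw<w$ for all $s\in S$. If $r_1\cdots r_N$ is a reduced word for $w_0$, the $N$ palindromes $r_1\cdots r_j\cdots r_1$ list every reflection once.
\item[(c)] A word in distinct simple generators is reduced.
\end{enumerate}

\subsection{Coxeter elements and maximal chains}

A \emph{Coxeter element} is a conjugate of a product of all the simple generators, each taken once. These elements form one conjugacy class \cite[\S~3.16]{Hum}, and their order is the \emph{Coxeter number} $h$. The Coxeter diagram is a forest, so $S$ splits into two sets of pairwise commuting generators. If $a$ and $b$ are the products of the two sets, we call $c=ab$ a \emph{bipartite} Coxeter element.

Like the proof in \cite{CD}, ours uses Steinberg's Coxeter plane. We need it only in the following well-known form (see \cite[Ch.~V, \S~6, Ex.~2]{Bou}).

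\begin{proposition}[\cite{Ste}]\label{Prop: Steinberg}
If $W$ is irreducible, the alternating products $aba\cdots$ and $bab\cdots$ with $h$ factors both spell reduced words for $w_0$.
\end{proposition}

\begin{proof}
This is clear for $n=1$. For $n\geq2$ there is a plane on which $a$ and $b$ act as the reflections in the two sides of an open sector $\Sigma\subset\cC$ of angle $\pi/h$ \cite[\S~3.17]{Hum}. Let $u_j$ be the product of the first $j$ factors of either alternating product. The sectors $u_0\Sigma,\dots,u_h\Sigma$ are consecutive, so $u_h\Sigma=-\Sigma$ and $u_h=w_0$. A half circle through these sectors crosses each reflecting hyperplane exactly once. By (a), the lengths of the $h$ factors therefore add up to $N$.
\end{proof}

The \emph{reflection length} $\ell_{\cR}(w)$ is the least number of reflections with product $w$. The \emph{absolute order} is given by $u\leq_{\cR}v$ when $\ell_{\cR}(u)+\ell_{\cR}(u^{-1}v)=\ell_{\cR}(v)$, and $NC(W)$ is the interval $[1,c]$ in this order. For $g\in W$ put
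\[
F_k(g):=\#\{(t_1,\dots,t_k)\in\cR^k\ |\ t_1\cdots t_k=g\},
\]
a number that depends only on the conjugacy class of $g$. Taking partial products identifies the shortest factorizations of $c$ with the maximal chains of $NC(W)$. Thus $MC(W)$ \emph{is the first nonzero term of the sequence} $F_0(c),F_1(c),\dots$.

\section{A deformation of the regular representation}\label{Sec: matrices}

Give the group algebra $\mathbb{R}W$ the orthonormal basis $(e_w)_{w\in W}$, and identify each of its elements with the matrix of left multiplication by that element. Let $R:=\sum_{t\in\cR}t$. The identity has trace $|W|$ and every other group element has trace $0$. Since $ct_1\cdots t_k=1$ means $c=t_k\cdots t_1$, we get
\begin{equation}\label{Eq: count}
\tr(cR^k)=|W|\cdot F_k(c).
\end{equation}

\begin{definition}
Let $y$ be a real parameter. For $s\in S$, define the matrix $T_s$ by
\[
T_s\,e_w:=e_{sw}+y\,[sw<w]\,e_w,
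\]
where the bracket is $1$ if the inequality holds and $0$ otherwise.
\end{definition}

The matrix $T_s$ is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\1&y\end{smallmatrix}\right)$, one for each pair $w<sw$. So it is symmetric and invertible, it equals $s$ at $y=0$, and it satisfies
\begin{equation}\label{Eq: quadratic}
T_s^2=I+yT_s.
\end{equation}
The next lemma is the usual construction of the Hecke algebra \cite[\S\S~7.1--7.3]{Hum}. We include the argument so that the whole proof is on the page.

\begin{lemma}\label{Lem: words}
For a reduced word $w=r_1\cdots r_k$, the product $T_w:=T_{r_1}\cdots T_{r_k}$ depends only on $w$.
\end{lemma}

\begin{proof}
For $r\in S$ define the right-handed version $T'_re_v:=e_{vr}+y\,[vr<v]\,e_v$. Then
\[
(T_sT'_r-T'_rT_s)\,e_v=y\big([svr<vr]-[sv<v]\big)e_{vr}-y\big([svr<sv]-[vr<v]\big)e_{sv}.
\]
If $sv=vr$, the two terms cancel. If not, then $s\neq vrv^{-1}$, so $v\cC$ and $vr\cC$ lie on the same side of the hyperplane of $s$, and the first coefficient vanishes by (a). The second vanishes for the same reason after taking inverses. So every $T_s$ commutes with every $T'_r$.

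Each $e_v$ is obtained from $e_1$ by applying matrices $T'_r$ along a reduced word for $v$. A product of matrices $T_s$ is therefore determined by its value on $e_1$, and $T_{r_1}\cdots T_{r_k}e_1=e_w$.
\end{proof}

From now on $W$ is irreducible and $c=ab=s_1\cdots s_n$ is bipartite, so that $T_c=T_{s_1}\cdots T_{s_n}$. Here is the first evaluation of its trace.

\begin{lemma}\label{Lem: trace}
We have $\tr(T_c)=y^n$.
\end{lemma}

\begin{proof}
Expand $T_{s_1}\cdots T_{s_n}e_w$. Each factor $T_s$ either multiplies the current group element by $s$, or leaves it in place with weight $y$. The second option is available only when $s$ shortens that element. By (c), the only way to end at $w$ is to stay in place all $n$ times. This requires $sw<w$ for all $s\in S$, that is, $w=w_0$.
\end{proof}

The second evaluation will come from the \emph{full twist} $Z:=T_c^h$.

\begin{lemma}\label{Lem: twist}
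The matrix $Z$ is symmetric positive definite and commutes with every $T_s$. As $y\to0$,
\[
Z=I+yR+O(y^2).
\]
\end{lemma}

\begin{proof}
Cut the word $(ab)^h$ into two alternating products of $h$ factors each. Prop.~\ref{Prop: Steinberg} and Lemma~\ref{Lem: words} give $Z=T_{w_0}^2$. If $r_1\cdots r_N$ is a reduced word for the involution $w_0$, so is its reverse, and hence
\[
Z=(T_{r_1}\cdots T_{r_N})(T_{r_N}\cdots T_{r_1}).
\]
This is an invertible matrix times its transpose, so it is symmetric positive definite. Applying \eqref{Eq: quadratic} repeatedly from the middle outwards gives
\[
Z=I+y\sum_{j=1}^N T_{r_1}\cdots T_{r_j}\cdots T_{r_1},
\]
and at $y=0$ the sum equals $R$ by (b).

Finally, let $s\in S$ and $s':=w_0sw_0\in S$. Then $T_{w_0}=T_sT_{sw_0}=T_{sw_0}T_{s'}$, so $T_sT_{w_0}=T_{w_0}T_{s'}$. In the same way $T_{s'}T_{w_0}=T_{w_0}T_s$, and so $T_sZ=ZT_s$.
\end{proof}

\section{A short uniform proof of the chain number formula}\label{Sec: proof}

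Let $x$ be real and set $y=e^{hx/2}-e^{-hx/2}$. By \eqref{Eq: quadratic}, the eigenvalues of each $T_s$ are $e^{hx/2}$ and $-e^{-hx/2}$. Being positive definite, $Z$ has a unique real symmetric logarithm, which has the same eigenspaces as $Z$ and depends continuously on it. Define
\[
Y:=\frac{\log Z}{hx}\quad(x\neq0),\qquad Y:=R\quad(x=0),\qquad\text{and}\qquad U:=T_c\,e^{-xY}.
\]
Lemma~\ref{Lem: twist} gives $\log Z=hxR+O(x^2)$, so $Y$ and $U$ are continuous functions of $x\in\mathbb{R}$. At $x=0$ they equal $R$ and $c$. For $x\neq 0$, the matrix $Y$ commutes with $T_c$, and therefore
\begin{equation}\label{Eq: U}
UY=YU\qquad\text{and}\qquad U^h=Z\,e^{-hxY}=I.
\end{equation}
The key point is that these two matrices have no room to change their joint spectrum.

\begin{lemma}\label{Lem: constant}
For all $k\geq0$ and all real $x$, we have $\tr(UY^k)=\tr(cR^k)$.
\end{lemma}

\begin{proof}
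Fix $x\neq0$, and let $E_\lambda$ be the eigenspace of $Y$ for a (real) eigenvalue $\lambda$. It is an eigenspace of $Z$, so every $T_s$ preserves it. The determinant of $T_s$ on $E_\lambda$ is, up to sign, an integer power of $e^{hx/2}$. Since $Z$ is a product of matrices $T_s$, there is an integer $m$ with
\[
e^{hx\lambda\dim E_\lambda}=\det(Z|_{E_\lambda})=\pm e^{mhx/2}.
\]
Hence $\lambda=m/(2\dim E_\lambda)$ is rational. By \eqref{Eq: U}, the matrix $U$ preserves $E_\lambda$ and its eigenvalues are $h$-th roots of unity. It follows that
\[
\tr(UY^k)=\sum_\lambda\lambda^k\,\tr(U|_{E_\lambda})\ \in\ \mathbb{Q}(e^{2\pi i/h}).
\]
So $x\mapsto\tr(UY^k)$ is a continuous function $\mathbb{R}\to\mathbb{R}$ that takes only countably many values. It is therefore constant, and its value at $x=0$ is $\tr(cR^k)$.
\end{proof}

\subsection{The main proof}

\begin{proof}[Proof of Thm.~\ref{Thm: CS}]
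We may take $c$ bipartite. By Lemma~\ref{Lem: trace}, Lemma~\ref{Lem: constant} and \eqref{Eq: count},
\[
\big(e^{hx/2}-e^{-hx/2}\big)^n=\tr(T_c)=\tr\big(Ue^{xY}\big)=\sum_{k\geq0}\tr(UY^k)\,\frac{x^k}{k!}=|W|\sum_{k\geq0}F_k(c)\,\frac{x^k}{k!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm: main}]
Let $W$ be any real reflection group. A reflection factorization of $c$ is a shuffle of factorizations of Coxeter elements of the irreducible components, so the exponential generating functions multiply. By Thm.~\ref{Thm: CS},
\[
\sum_{k\geq0}F_k(c)\,\frac{x^k}{k!}=\frac1{|W|}\prod_{i=1}^n\big(e^{h_i(W)x/2}-e^{-h_i(W)x/2}\big)=\frac{\prod_{i=1}^nh_i(W)}{|W|}\,x^n+O(x^{n+1}).
\]
The first nonzero $F_k(c)$ is thus $F_n(c)=n!\prod_ih_i(W)/|W|$, and this is $MC(W)$.
\end{proof}

\begin{example}
For $W=S_3$ we have $n=2$ and $h=3$. The eigenvalues of $Y$ are $3$, $0$ and $-3$, with multiplicities $1$, $4$ and $1$. The matrix $U$ is the identity on the two lines, and on the middle space it has each primitive cube root of unity twice as an eigenvalue. Thus $\tr(T_c)=e^{3x}-2+e^{-3x}=y^2$. Dividing by $6$ gives $F_k(c)=3^{k-1}$ for even $k\geq2$, and $MC(S_3)=3$.
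\end{example}

\begin{remark}[Comparison with earlier proofs]
Starting from the Coxeter plane, the elementary proof in \cite{CD} has five further steps:
\begin{itemize}
\item the Deligne--Reading recursion, which needs the orbits of $c$ on reflections and the passage to Coxeter elements of parabolic subgroups;
\item an Orlik--Solomon count, to turn the sum over simple generators into a sum over flats;
\item the spectrum of the $W$-Laplacian;
\item an expansion of its characteristic polynomial over the intersection lattice;
\item an induction on the rank that runs through reducible groups.
\end{itemize}
None of these occurs above. In their place we use the three matrix computations of Sec.~\ref{Sec: matrices} and the intermediate value theorem, and we obtain all the numbers $F_k(c)$, where the recursion gives only the first nonzero one.

The earlier case-free proofs of Thm.~\ref{Thm: CS} go through the irreducible characters of $W$, by way of Deligne--Lusztig theory in \cite{Mic} and Malle's permutation of Hecke characters in \cite{Dou}. We need neither these nor the semisimplicity of the Hecke algebra or Tits' deformation theorem. On the other hand, the approaches of \cite{Dou,CD} also say something about complex reflection groups, while ours depends on the length function of a real one.
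\end{remark}

\subsection{Other roots of the full twist}

The proof of Lemma~\ref{Lem: constant} uses nothing about $T_c$ except that it is a product of matrices $T_s$ and a root of $Z$. Let $g=r_1\cdots r_m$ be any word in $S$ such that $(T_{r_1}\cdots T_{r_m})^d=Z$ for all $y$. The same argument, with $d$ in place of $h$, gives
\[
|W|\sum_{k\geq0}F_k(g)\,\frac{x^k}{k!}=\tr(T_{r_1}\cdots T_{r_m})\Big|_{y=e^{dx/2}-e^{-dx/2}}.
\]
This applies, for instance, to $g=w_0$ with $d=2$. The trace on the right is a polynomial in $y$ with nonnegative integer coefficients, which count closed walks as in Lemma~\ref{Lem: trace}. What makes the Coxeter element special is that it has only one such walk.

\end{document}
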